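\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\bfY}{{\mathbf Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short Proofs of Time-Dependent Subadditive Theorems]
{Short Proofs of Subadditive Theorems\\ in Time-Dependent Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the time-dependent subadditive theorem of Zhang and Zlato\v s from the strong law of large numbers and one telescoping sum. The same argument proves their theorem for mixing environments, and shows that almost sure convergence there requires no rate of mixing.
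\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

The standard way to show that a growth process in a random medium has a deterministic asymptotic speed is to apply Kingman's subadditive ergodic theorem \cite{Kin}, or its extension by Liggett \cite{Lig}. One lets $X_{m,n}$ be the time needed to get from site $m$ to site $n$, observes that $X_{m,n}\le X_{m,k}+X_{k,n}$, and deduces from stationarity and ergodicity that $\frac1n X_{0,n}$ converges almost surely to a constant.

When the medium changes in time, the second leg of such a journey begins at a random moment, and these theorems do not apply as they stand. Zhang and Zlato\v s \cite{ZZ} found two substitutes for them, with applications to first passage percolation and, in \cite{ZZ2}, to homogenization of reaction-diffusion equations and $G$-equations. Our purpose is to give short self-contained proofs of both. (Numbered references to \cite{ZZ}, and comments on its proofs, concern the arXiv version.)

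The first result is \cite[Theorem 1.1]{ZZ}. One should read $X^t_{m,n}$ as the duration of a journey from $m$ to $n$ that begins at time $t$, and $\calF_t^-$ and $\calF_t^+$ as the information about the medium before and after that time. We write $\bbN=\{1,2,\dots\}$ and $\bbN_0=\bbN\cup\{0\}$.

\begin{theorem} \label{T.1.1}
On a probability space $(\Omega,\calF,\bbP)$, consider a non-decreasing family $\{\calF_t^-\}_{t\ge0}$ and a non-increasing family $\{\calF_t^+\}_{t\ge0}$ of sub-$\sigma$-algebras of $\calF$, as well as random variables $X^t_{m,n}:\Omega\to[0,\infty)$ indexed by $t\ge 0$ and integers $n>m\ge0$. Suppose that for some constants $C\ge0$ and $c>0$, and for all $t,m,n$,
\begin{enumerate}[(1),itemsep=3pt]
\item $X_{m,n}^t \le X_{m,k}^t+X_{k,n}^{t+X_{m,k}^t}$ whenever $m<k<n$;
\item $\bbE[X^0_{0,1}]<\infty$;
\item the law of the sequence $\bfX_m^t:=(X^t_{m,m+k})_{k\ge1}$ does not depend on $(t,m)$;
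\item $X^t_{m,n}$ is $\calF_t^+$-measurable, and $\{X^t_{m,n}\le s\}\in\calF^-_{t+s}$ whenever $s\ge0$;
\item $\calF^+_{t+C}$ is independent of $\calF_t^-$;
\item $X^t_{m,n}\le X^{t+s}_{m,n}+s$ whenever $C\le s\le C+c$.
\end{enumerate}
Then
\begin{equation}\label{1.1}
\lim_{n\to\infty}\frac{X^0_{0,n}}n=\lim_{n\to\infty}\frac{\bbE[X^0_{0,n}]}n=\inf_{n\ge1}\frac{\bbE[X^0_{0,n}]+C}n\qquad\text{almost surely.}
\end{equation}
The value $c=0$ is also allowed when $C\in\bbN$ and every $X^t_{m,n}$ is integer-valued.
\end{theorem}

The second result trades the finite range of dependence in (5) for a mixing condition. As in Remark 2 after \cite[Theorem 1.2]{ZZ}, we measure dependence by
\[
\psi(s):=\sup\sum_{i}\big|\bbP[E_i\cap F_i]-\bbP[E_i]\bbP[F_i]\big|,
\]
where the supremum runs over all countable families of times $t_i\ge0$, pairwise disjoint events $E_i\in\calF^-_{t_i}$, and events $F_i\in\calF^+_{t_i+s}$.

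\begin{theorem} \label{T.1.2}
In the setting of Theorem \ref{T.1.1} (including its integer-valued case with $c=0$), suppose that (1), (3), (4), and (6) hold, together with
\begin{enumerate}[itemsep=3pt]
\item[$(2^*)$] $X^0_{0,1}\le C$;
\item[$(5^*)$] $\lim_{s\to\infty}\psi(s)=0$.
\end{enumerate}
Then
\begin{equation}\label{1.2}
\lim_{n\to\infty}\frac{X^0_{0,n}}n=\lim_{n\to\infty}\frac{\bbE[X^0_{0,n}]}n\qquad\text{almost surely.}
\end{equation}
\end{theorem}

{\it Remarks.} 1. Let $\phi(s)$ be the supremum of $|\bbP[F|E]-\bbP[F]|$ over $t\ge 0$, $F\in\calF^+_{t+s}$, and non-null $E\in\calF_t^-$. Then $\psi\le\phi$, so Theorem \ref{T.1.2} contains \cite[Theorem 1.2]{ZZ} and the remarks following it. It is in fact stronger, since almost sure convergence is obtained there only for polynomially decaying mixing coefficients.
\smallskip

2. The proofs are unchanged if (1) and (6) hold only outside a fixed null set.
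\smallskip

Our upper bounds come from cutting the journey into blocks of equal length, as in \cite{Kin}, \cite[Lemma 6.7]{BIN}, and \cite{ZZ}. The harder half of Theorem \ref{T.1.1} is the lower bound. For it, \cite{ZZ} first proves a zero-one law, and then builds a journey out of greedily chosen fast legs, adapting the methods of Katznelson and Weiss \cite{KW} and Levental \cite{Lev}.

We instead restart the process just once from each site $m$, shortly after the original process arrives there. Each restarted process has the law of the original one and dominates its increments up to a constant. This is the kind of structure that Liggett \cite{Lig} works with, and an elementary inequality for real numbers (Lemma \ref{L.2.2}) turns it into the lower bound. So the zero-one law and the greedy construction both disappear, along with the attendant truncation and boundary estimates. We also need neither Fekete's lemma nor a reduction to discrete time, and in Theorem \ref{T.1.2} we avoid the covariance estimates and the iteration over scales in \cite{ZZ}.

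We claim no novelty for Lemma \ref{L.2.2}, which is a form of Riesz's lemma on leaders \cite{Rie}. Related maximal arguments were applied to Kingman's theorem by Derriennic \cite{Der}, Neveu \cite{Nev}, and Karlsson \cite{Kar}, and the use of running extrema recalls Garsia's proof \cite{Gar} of the maximal ergodic theorem.

\medskip
{\bf Organization of the Paper.} Section \ref{S2} contains the whole proof of Theorem \ref{T.1.1}, and Section \ref{S3} the changes needed for Theorem \ref{T.1.2}. For applications, see \cite[Section 5]{ZZ} and \cite{ZZ2}.

\section{Finite Range of Dependence in Time} \label{S2}

Let $X^t_{m,m}:=0$, $X_n:=X^0_{0,n}$, and $\bfX:=\bfX^0_0=(X_k)_{k\ge1}$. As in \cite{ZZ}, we round up the duration of each leg and then wait for time $C$. That is, we fix $h\in(0,c]$ and let
\[
T^t_{m,n}:=h\lceil X^t_{m,n}/h\rceil+C\qquad\text{and}\qquad D:=C+h.
\]
In the integer-valued case with $c=0$, we take $h:=0$ and $T^t_{m,n}:=X^t_{m,n}+C$. In either case $C\le T^t_{m,n}-X^t_{m,n}\le D$. Given $l,K\in\bbN$, we visit the sites $m_i:=l+iK$ ($i\in\bbN_0$), leaving them at the times
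\[
\tau_0:=T^0_{0,l}\qquad\text{and}\qquad \tau_{i+1}:=\tau_i+T^{\tau_i}_{m_i,m_{i+1}}.
\]
These times take countably many values, so all quantities evaluated at them are measurable.

\begin{lemma}\label{L.2.1}
Assume (1), (4), and (6). Then for each $i\in\bbN_0$,
\begin{equation}\label{2.1}
X_n\le\tau_i+X^{\tau_i}_{m_i,n}\qquad\text{for all }n\ge m_i,
\end{equation}
and any non-empty event $E=\{\tau_0=t_0,\dots,\tau_i=t_i\}$ belongs to $\calF^-_{t_i-C}$.
\end{lemma}

\begin{proof}
If $m<k<n$, then (1), followed by (6) with $s:=T^t_{m,k}-X^t_{m,k}$, gives
\[
X^t_{m,n}\le T^t_{m,k}+X_{k,n}^{t+T^t_{m,k}}.
\]
This also holds for $k=n$, and \eqref{2.1} follows by induction on $i$. Next, $E$ is the intersection of $\{T^0_{0,l}=t_0\}$ and the events $\{T^{t_j}_{m_j,m_{j+1}}=t_{j+1}-t_j\}$ with $j<i$. All these lie in $\calF^-_{t_i-C}$, because (4) yields $\{T^t_{m,n}=r\}\in\calF^-_{t+r-C}$ for $r\ge C$.
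\end{proof}

\begin{lemma}\label{L.2.2}
Any real numbers $w_0,w_1,\dots,w_n$ with $w_0=0$ satisfy
\[
w_n\le\sum_{m=0}^{n-1}\ \min_{1\le k\le n-m}(w_{m+k}-w_m)_+.
\]
\end{lemma}

\begin{proof}
Let $v_m:=\min\{w_m,\dots,w_n\}$. The summand with index $m$ is $(v_{m+1}-w_m)_+=v_{m+1}-v_m$, so the sum equals $v_n-v_0$. But $v_n=w_n$ and $v_0\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
Let $\gamma$ be the infimum in \eqref{1.1}, which is finite by (2). On the event $E$ from Lemma \ref{L.2.1} we have $\bfX^{\tau_i}_{m_i}=\bfX^{t_i}_{m_i}$. The latter sequence is independent of $E$ by (4) and (5), and has the law of $\bfX$ by (3). Hence
\begin{equation}\label{2.2}
\bfX^{\tau_i}_{m_i}\text{ has the law of $\bfX$ and is independent of }(\tau_0,\dots,\tau_i).
\end{equation}

{\it Upper bound.} By \eqref{2.2}, the increments $\tau_{i+1}-\tau_i$ are independent copies of $T^0_{0,K}$. Since $X_{m_i}\le\tau_i$ by \eqref{2.1}, the strong law of large numbers gives
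\[
\limsup_{i\to\infty}\frac{X_{l+iK}}{l+iK}\le\frac{\bbE[X_K]+C+h}K\qquad\text{almost surely}
\]
(there is nothing to prove if $\bbE[X_K]=\infty$). We use this for $l=1,\dots,K$, let $h\to0$ along a sequence if $c>0$, and take the infimum over $K$. This yields
\begin{equation}\label{2.3}
\limsup_{n\to\infty}\frac{X_n}n\le\gamma\qquad\text{almost surely.}
\end{equation}

{\it Lower bound.} Now fix $h:=c$, and define the restarted sequences $\bfY^m=(Y^m_k)_{k\ge1}$ by
\[
\bfY^0:=\bfX\qquad\text{and}\qquad\bfY^m:=\bfX_m^{T^0_{0,m}}\quad(m\in\bbN).
\]
By \eqref{2.2} and \eqref{2.1} with $(i,l)=(0,m)$, each $\bfY^m$ has the law of $\bfX$, and
\begin{equation}\label{2.4}
X_{m+k}-X_m\le Y^m_k+D\qquad\text{for all }(m,k)\in\bbN_0\times\bbN.
\end{equation}
Fix $\eps>0$, and for $y\in[0,\infty)^{\bbN}$ and $j\in\bbN$ let
\[
z(y):=\liminf_{k\to\infty}\frac{y_k}k\qquad\text{and}\qquad g_j(y):=\min_{1\le k\le j}\big(y_k+D-k(z(y)+\eps)\big)_+.
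\]
Let $Z:=z(\bfX)$, so that $0\le Z\le\gamma$ almost surely by \eqref{2.3}. From \eqref{2.4} we get $Z\le z(\bfY^m)$. These two random variables have the same finite mean, so $Z=z(\bfY^m)$ almost surely. Thus Lemma~\ref{L.2.2} with $w_m:=X_m-m(Z+\eps)$, together with \eqref{2.4}, shows that
\[
X_n\le n(Z+\eps)+\sum_{m=0}^{n-1}g_{n-m}(\bfY^m)\qquad\text{almost surely.}
\]
Taking expectations, we obtain
\[
\frac{\bbE[X_n]}n\le\bbE[Z]+\eps+\frac1n\sum_{j=1}^n\bbE[g_j(\bfX)].
\]
We have $0\le g_j(\bfX)\le X_1+D$, and the definition of $z$ shows that for each $y$ we have $g_j(y)=0$ once $j$ is large. So $\bbE[g_j(\bfX)]\to0$ by (2) and dominated convergence. Letting $n\to\infty$ and then $\eps\to0$, and recalling the definition of $\gamma$, we arrive at
\begin{equation}\label{2.5}
\gamma\le\liminf_{n\to\infty}\frac{\bbE[X_n]}n\le\limsup_{n\to\infty}\frac{\bbE[X_n]}n\le\bbE[Z].
\end{equation}
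Since $Z\le\gamma$ almost surely, all terms in \eqref{2.5} are equal and $Z=\gamma$ almost surely. This and \eqref{2.3} prove \eqref{1.1}.
\end{proof}

{\it Remark.} The lower bound used only the law of each single $\bfY^m$, and so it avoids a difficulty with the greedy construction in \cite[Section 2]{ZZ}. There one looks up to $M_\eps$ sites ahead for a fast leg and advances by one site if there is none. The site $r_k$ and time $t_k$ reached after $k$ steps are then asserted to satisfy $\{r_k=i,\,t_k=j\}\in\calF_j^-$. But an unsuccessful search can reveal the medium after time $t_k$. For instance, let time be discrete, let $\omega_0,\omega_1,\dots$ be independent and uniform on $\{1,2\}$, and let $\calF_t^-:=\sigma(\omega_s\,|\,s<t)$. Let a unit step begun at time $t$ last $\omega_t$, with equality in (1), so that $\frac1nX_n\to\frac32$. If $\eps<\frac12$ and $M_\eps\ge2$, then $\{r_1=1,\,t_1=2\}$ is the event that $X_n>(\frac32+\eps)n$ for $1\le n\le M_\eps$. It has positive probability and forces $\omega_2=2$, so it is not in $\calF_2^-$.

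\section{Dependence Decaying in Time} \label{S3}

We now repeat the above argument with a long waiting time $S$ in place of $C$. The role of \eqref{2.2} is played by the following variant of \cite[Lemma 3.2]{ZZ}.

\begin{lemma}\label{L.3.1}
Assume (3) and (4), and let $f:[0,\infty)^{\bbN}\to[0,\infty]$ be a Borel function with $f(\bfX)\le M<\infty$ almost surely. For any $S\ge 0$ and any countable family of times $t_i\ge S$, sites $n_i\in\bbN_0$, and pairwise disjoint events $E_i\in\calF^-_{t_i-S}$, we have
\[
\sum_i\bbE\Big[\big(f(\bfX^{t_i}_{n_i})-\bbE[f(\bfX)]\big)1_{E_i}\Big]\le M\psi(S).
\]
\end{lemma}

\begin{proof}
Let $F_i^u:=\{f(\bfX^{t_i}_{n_i})>u\}$, which lies in $\calF^+_{t_i}$ by (4). By (3), the sum equals
\[
\int_0^M\sum_i\big(\bbP[E_i\cap F_i^u]-\bbP[E_i]\bbP[F_i^u]\big)\,du,
\]
and the integrand is at most $\psi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.2}]
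We take $h:=c$ throughout. The bound \eqref{2.4} still holds, as it came from Lemma \ref{L.2.1} alone. Since $T^0_{0,m}$ takes countably many values, $(2^*)$ and (3) give $Y^m_1\le C$ almost surely. Hence with $L:=2C+c$ we almost surely have
\begin{equation}\label{3.1}
X_{m+1}-X_m\le L\qquad\text{and}\qquad X_m\le Lm\qquad\text{for all }m\in\bbN_0.
\end{equation}
This time let $\gamma:=\liminf_{n\to\infty}\frac1n\bbE[X_n]\le L$.

Fix $\eps>0$ and $q\in\bbN$, and let $S:=C+q(C+c)$. Since $C+c>0$, we have $S\to\infty$ as $q\to\infty$. Applying (6) $q+1$ times shows that it also holds with $S$ in place of $C$. From now on we define $T^t_{m,n}$, $D$, $\tau_i$, $\bfY^m$, and $g_j$ with $S$ in place of $C$, so that Lemma \ref{L.2.1} and \eqref{2.4} hold with this change. Note that $L$, $\gamma$, and $Z:=z(\bfX)$ do not depend on $S$.
\smallskip

{\it Upper bound.} Pick $K\in\bbN$ with $\bbE[X_K]+D\le(\gamma+\eps)K$, and take $l:=K$. Let
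\[
\xi_i:=\tau_{i+1}-\tau_i,\qquad\mu_i:=\bbE[\xi_i\,|\,\tau_0,\dots,\tau_i],\qquad N:=\inf\{i\in\bbN_0\,|\,\mu_i>(\gamma+2\eps)K\},
\]
where $0\le\xi_i\le LK+D$ almost surely by \eqref{3.1} and (3). Up to a null set, $\{N<\infty\}$ is a countable disjoint union of non-null events $E=\{\tau_0=t_0,\dots,\tau_i=t_i\}$ on which $N=i$ (with $i$ varying). Each of them lies in $\calF^-_{t_i-S}$ by Lemma \ref{L.2.1}, and satisfies
\[
\bbE\big[X^{t_i}_{m_i,m_i+K}\,\big|\,E\big]\ge\bbE[\xi_i\,|\,E]-D>\bbE[X_K]+\eps K.
\]
So Lemma \ref{L.3.1} with $f(y):=y_K$ and $M:=LK$ yields $\bbP[N<\infty]\le L\psi(S)/\eps$.

The $\xi_i-\mu_i$ are uniformly bounded martingale differences, so their averages tend to $0$ almost surely (apply Kronecker's lemma to the $L^2$-bounded martingale $\sum_{i<n}\frac{\xi_i-\mu_i}{i+1}$). Since $X_{m_i}\le\tau_i$, it follows that $\limsup_{i\to\infty}X_{m_i}/m_i\le\gamma+2\eps$ almost surely on $\{N=\infty\}$. Using \eqref{3.1} between consecutive $m_i$, we find that
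\[
\bbP\left[\limsup_{n\to\infty}\frac{X_n}n>\gamma+2\eps\right]\le\frac{L\psi(S)}\eps.
\]
Letting $S\to\infty$ and then $\eps\to0$ gives \eqref{2.3}.
\smallskip

{\it Lower bound.} Fix $\eps$ and $S$ again, and apply Lemma \ref{L.2.2} with $w_m:=X_m-m(Z+2\eps)$. The summand with index $m$ is almost surely at most $L$ by \eqref{3.1}. By \eqref{2.4}, it vanishes when both $z(\bfY^m)\le Z+\eps$ and $g_{n-m}(\bfY^m)=0$. Therefore
\begin{equation}\label{3.2}
\frac{\bbE[X_n]}n\le\bbE[Z]+2\eps+\frac Ln\sum_{m=0}^{n-1}\Big(\bbP[z(\bfY^m)-Z>\eps]+\bbP[g_{n-m}(\bfY^m)>0]\Big).
\end{equation}
For $m\ge1$, use Lemma \ref{L.3.1} with the partition of $\Omega$ according to the value of $T^0_{0,m}$, first for $(f,M):=(z,L)$ and then for $(f,M):=(1_{\{g_j>0\}},1)$. This gives
\[
\bbE[z(\bfY^m)-Z]\le L\psi(S)\qquad\text{and}\qquad\bbP[g_j(\bfY^m)>0]\le\bbP[g_j(\bfX)>0]+\psi(S),
\]
and both bounds are trivial for $m=0$. We still have $z(\bfY^m)-Z\ge0$ by \eqref{2.4}, as well as $\bbP[g_j(\bfX)>0]\to0$ as $j\to\infty$. So \eqref{3.2} and Markov's inequality yield
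\[
\limsup_{n\to\infty}\frac{\bbE[X_n]}n\le\bbE[Z]+2\eps+L\left(\frac L\eps+1\right)\psi(S).
\]
Letting $S\to\infty$ and then $\eps\to0$ gives \eqref{2.5}. As in Section \ref{S2}, \eqref{2.3} and \eqref{2.5} imply \eqref{1.2}.
\end{proof}

\end{document}
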